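\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}

\title[Binomial lower bounds for individual Betti numbers]{Binomial Lower Bounds for Individual Betti Numbers and Horrocks' Conjecture for Supernatural Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a graded Cohen--Macaulay module over a polynomial ring whose resolution is pure with at most one nonlinear map, of any degree and in any position. We prove the sharp bound that the Betti numbers of $M$ are at least those of the Eagon--Northcott complex with the same degrees. This gives the strong form of the Buchsbaum--Eisenbud--Horrocks conjecture for $M$, and it proves Horrocks' rank conjecture for all supernatural vector bundles, which are the bundles on the extremal rays of the cone of cohomology tables. For arbitrary Cohen--Macaulay modules of bounded regularity, we prove the conjectured bounds up to a constant factor away from the two ends of the resolution. In characteristic $2$ no grading is needed: a nonzero finitely generated module killed by $\fm^{r+1}$ over a regular local ring of dimension $n$ has $\beta_i\geq \min\{\binom{n}{i-2r},\binom{n}{i+2r}\}$.
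\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, write $S=k[x_1,\ldots,x_n]$, and consider a nonzero finitely generated graded $S$-module $M$ of codimension $c\geq 1$. Denote the maps in its minimal free resolution by $\phi_i\colon F_i\to F_{i-1}$, and its Betti numbers by $\beta_i(M)=\rank F_i$. The conjecture of Buchsbaum and Eisenbud \cite{BE} and Horrocks \cite[Problem 24]{Ha} asserts that $\beta_i(M)\geq\binom ci$. In its strong form it asserts that
\begin{equation}\label{eq:strong}
\rank\phi_i\geq\binom{c-1}{i-1}\qquad\text{for }1\leq i\leq c .
\end{equation}

The sum of the Betti numbers is now known to be at least $2^c$, by work of Walker \cite{W} and, in characteristic $2$, of VandeBogert and Walker \cite{VW}. Much less is known about any single Betti number. The general lower bounds, which come from the syzygy theorem \cite{EG}, are linear in $c$. The binomial bound has been proved for multigraded modules \cite{Cha,Sa}, for linear resolutions \cite{HK}, and for modules killed by the square of the maximal ideal \cite{Chang}. Erman \cite{Erman} proved it for modules generated in degree $0$ with $\reg(M)\leq 2a-2$, where $a$ is the least degree of a relation. In the same range, for $a\geq2$ and $c\geq 3$, Boocher and Wigglesworth \cite{BW} obtained the larger total $2^c+2^{c-1}$ proposed in \cite{CEM}.

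These last two results rest on Boij--S\"oderberg theory, which describes Betti tables only up to a scalar. They succeed because, under their hypothesis, the scalar is already large enough when $\beta_0=1$. This breaks down for tables with a jump in the middle of the resolution. Our first theorem finds the least scalar for every pure table with a single jump.

\begin{Theorem}\label{thm:two}
Let $M$ be a graded Cohen--Macaulay $S$-module of codimension $c$ with a pure resolution of degree sequence
\[
(0,\,1,\,\ldots,\,j,\ \ j+r+1,\,j+r+2,\,\ldots,\,c+r),\qquad 0\leq j<c,\quad r\geq 0 .
\]
Then $\beta_i(M)\geq B_i$ for all $i$, where
\begin{equation}\label{eq:B}
B_i=\binom{c+r}{i}\binom{j-i+r}{r}\ \text{ for } i\leq j,\qquad
B_i=\binom{c+r}{i+r}\binom{i-j-1+r}{r}\ \text{ for } i>j .
\end{equation}
These bounds are attained for all $c$, $j$ and $r$. In particular $M$ satisfies \eqref{eq:strong}, so that $\beta_i(M)\geq\binom ci$. If $r\geq1$ and $c\geq 2$, then also $\sum_i\beta_i(M)\geq 2^c+2^{c-1}$.
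\end{Theorem}

For instance, take $c=15$, $j=7$ and $r=2$. The smallest integral solution of the Herzog--K\"uhl equations is the symmetric sequence
\[
9,\ 119,\ 714,\ 2550,\ 5950,\ 9282,\ 9282,\ 4862,\ 4862,\ 9282,\ \ldots,\ 119,\ 9 .
\]
Its sum is $2^{16}$, so neither of the bounds on the total rules it out, and yet $4862<\binom{15}{7}=6435$. By Theorem \ref{thm:two}, the first multiple of this sequence that belongs to a module is the fourth.

Horrocks' question has a geometric form. For graded modules of finite length, \eqref{eq:strong} says that a vector bundle on $\PP^m$ whose only nonzero intermediate cohomology module is $H^j_*$ has rank at least $\binom mj$, the rank of $\Omega^j$. Eisenbud and Schreyer \cite{ES} showed that the extremal rays of the cone of cohomology tables of vector bundles are spanned by the \emph{supernatural} bundles (Definition \ref{def:super}). We prove the conjecture for all of them.

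\begin{Theorem}\label{thm:bundle}
Let $\cE$ be a supernatural vector bundle on $\PP^m$. Suppose that $j$ is the only index with $0<j<m$ and $H^j_*(\cE)\neq0$. Then $\rank\cE\geq\binom mj$.
\end{Theorem}

The construction of \cite[Theorem 6.1]{ES} gives a bundle of rank $\binom mj$ on each of these rays, so this is the exact minimum. Eisenbud and Schreyer obtained the bound for the root sequence $(2,1,-2,-3)$ on $\PP^4$ \cite[Remark 6.7]{ES}. The cases $j=1$ and $j=m-1$ follow from the syzygy theorem, and Chang's theorem concerns the case $r\leq 1$. Theorems \ref{thm:two} and \ref{thm:bundle} place no restriction on $j$ or $r$.

The same method applies to resolutions that are not pure, with an error controlled by the regularity.

\begin{Theorem}\label{thm:reg}
Let $M$ be a graded Cohen--Macaulay $S$-module of codimension $c$, generated in nonnegative degrees, with $\reg(M)\leq r$.
\begin{enumerate}
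\item For all integers $s\leq t$,
\[
\sum_{i=s-2r}^{t+2r}\beta_i(M)\ \geq\ \sum_{i=s}^{t}\binom ci .
\]
\item If $\alpha>0$ and $\alpha c+r\leq i\leq(1-\alpha)c-r$, then $\beta_i(M)\geq(\alpha^2/3)^r\binom ci$.
\end{enumerate}
\end{Theorem}

The constant in (2) does not depend on $c$. By contrast, the table \eqref{eq:B}, rescaled so that $\beta_0=1$, has $\beta_j$ of order $c^{-r}\binom cj$ in this range. In characteristic $2$ we obtain a bound for each Betti number with no constant factor and no grading.

\begin{Theorem}\label{thm:loewy}
Let $(R,\fm)$ be a regular local ring of characteristic $2$ and dimension $n$, and let $M\neq0$ be a finitely generated $R$-module with $\fm^{r+1}M=0$. Then for every $i$,
\[
\beta_i(M)\geq\min\left\{\binom n{i-2r},\ \binom n{i+2r}\right\}.
\]
\end{Theorem}

For fixed $r$, as $n\to\infty$ and $i/n\to1/2$, this is $(1-o(1))\binom ni$, which is asymptotically the conjectured value.

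We do not prove the conjecture in general. In particular it does not follow from Theorem \ref{thm:bundle}, because the summands in the decomposition of a cohomology table need not themselves be the tables of bundles.

A word on the proofs and their sources. Walker's idea in \cite{W} is to bound the total length of $\Tor(M,M)$ from below by letting the transposition act on it. We keep track of the internal degree in his argument. This gives one inequality for each degree, quadratic in the Betti table on one side and linear on the other, and so it detects the scalar that Boij--S\"oderberg theory cannot see. The main observation is that, for the tables of Theorem \ref{thm:two}, there is a degree in which only one Betti number occurs and the inequality is exact. In characteristic $2$ we use the Tate construction on a tensor square, following VandeBogert \cite{V}. The new ingredients there are a filtration of its homology by homological degree and a shadow inequality that keeps each step of the filtration large. Section \ref{sec:basics} states the two bounds on $\Tor(M,M)$ that we need, Section \ref{sec:reduction} deduces the theorems above from them, and Section \ref{sec:proofs} proves them.

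\section{Pure Diagrams and Tensor Squares}\label{sec:basics}

This section fixes notation and records what we use from Boij--S\"oderberg theory. The following example shows the method.

\begin{Example}\label{ex:eight}
Boocher, Huang and Wolf \cite[Section 1]{BHW} ask whether the following diagram, which also appears in \cite{BG}, belongs to a Cohen--Macaulay module of codimension $8$:
\[
\begin{array}{c|ccccccccc}
 &0&1&2&3&4&5&6&7&8\\ \hline
0&4&25&60&60&-&-&-&-&-\\
1&-&-&-&-&42&-&-&-&-\\
2&-&-&-&-&-&60&60&25&4
\end{array}
\]
Such a module would be a counterexample, since $42<\binom84$. Its Artinian reduction $M$ would have Hilbert function $(4,7,4)$. In internal degree $6$ the complex $F\otimes_SM$ has just one nonzero term, of dimension $42\cdot7=294$. But Theorem \ref{thm:degreewise} below says that its homology in that degree has dimension at least
\[
4\binom86+7\binom84+4\binom82=714 .
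\]
So there is no such module.
\end{Example}

Throughout, $\binom ni=0$ unless $0\leq i\leq n$. For a graded $S$-module $M$ of finite length $\ell(M)$ we put
\[
H_M(e)=\dim_kM_e,\qquad \beta_{i,d}(M)=\dim_k\Tor^S_i(M,k)_d,\qquad \beta^{(d)}(M)=\sum_i\beta_{i,d}(M).
\]
These numbers are related by
\begin{equation}\label{eq:hilb}
\sum_{i,d}(-1)^i\beta_{i,d}(M)\,q^d=(1-q)^n\sum_eH_M(e)\,q^e .
\end{equation}

Suppose that $M$ is concentrated in degrees $0,\ldots,r$. Computing $\Tor$ with the Koszul complex shows that $\beta_{i,d}(M)=0$ unless $i\leq d\leq i+r$. It is therefore convenient to describe a \textbf{degree sequence} $0\leq d_0<\cdots<d_n\leq n+r$ by its set of \textbf{gaps}
\[
\Gamma=\{0,\ldots,n+r\}\setminus\{d_0,\ldots,d_n\},
\]
which has $r$ elements. We write $d_i=d_i(\Gamma)$ and define
\begin{equation}\label{eq:pi}
Q_\Gamma(d)=\prod_{\gamma\in\Gamma}|d-\gamma|,\qquad \pi_\Gamma(d)=\frac1{r!}\binom{n+r}{d}Q_\Gamma(d).
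\end{equation}
Thus $\pi_\Gamma(d_i)=\frac{(n+r)!}{r!}\prod_{l\neq i}|d_i-d_l|^{-1}$, and $\pi_\Gamma$ vanishes at all other integers. A resolution is \textbf{pure} with this degree sequence if each $F_i$ is generated in degree $d_i$.

\begin{Theorem}[Herzog--K\"uhl \cite{HK}, Eisenbud--Schreyer \cite{ES}]\label{thm:BS}\
\begin{enumerate}
\item A linear combination of $q^{d_0},\ldots,q^{d_n}$ is divisible by $(1-q)^n$ if and only if it is a scalar multiple of $\sum_i(-1)^i\pi_\Gamma(d_i)q^{d_i}$.
\item If $M$ has finite length and is concentrated in degrees $0,\ldots,r$, then there are rational numbers $\lambda_\Gamma\geq0$ such that $\beta_{i,d}(M)$ is the sum of $\lambda_\Gamma\pi_\Gamma(d)$ over those $\Gamma$ with $d_i(\Gamma)=d$. Consequently
\[
\beta^{(d)}(M)=\sum_\Gamma\lambda_\Gamma\pi_\Gamma(d)\qquad\text{and}\qquad\beta_i(M)=\sum_\Gamma\lambda_\Gamma\pi_\Gamma(d_i(\Gamma)).
\]
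\end{enumerate}
\end{Theorem}

All of our results come from the next two theorems.

\begin{Theorem}\label{thm:degreewise}
Let $k$ be any field and let $M$ be a graded $S$-module of finite length. For every integer $D$,
\[
\sum_i\dim_k\Tor_i^S(M,M)_D\ \geq\ \sum_eH_M(e)\binom n{D-2e}.
\]
\end{Theorem}

\begin{Theorem}\label{thm:tate}
Let $k$ have characteristic $2$, and let $M$ be a finitely generated $S$-module, not necessarily graded, that is killed by $(x_1,\ldots,x_n)^{r+1}$. For every $p$,
\[
\dim_k\Tor_p^S(M,M)\ \geq\ \ell(M)\cdot\min\left\{\binom n{p-2r},\ \binom n{p+2r}\right\}.
\]
\end{Theorem}

Since $\Tor^S(M,M)$ is the homology of $F\otimes_SM$, Theorem \ref{thm:degreewise} gives
\begin{equation}\label{eq:key}
\boxed{\ \sum_eH_M(e)\,\beta^{(D-e)}(M)\ \geq\ \sum_eH_M(e)\binom n{D-2e}\quad\text{for every } D.\ }
\end{equation}
Adding these inequalities over all $D$ recovers the bound $2^n$ of \cite{W,VW}.

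\begin{Remark}
The other candidate counterexample displayed in \cite[Section 1]{BHW} is a Gorenstein algebra of codimension $15$. Its Artinian reduction would have Hilbert function $(1,15,35,35,15,1)$, with $\beta^{(7)}=4590$, $\beta^{(9)}=\beta^{(11)}=2210$ and $\beta^{(8)}=\beta^{(10)}=\beta^{(12)}=0$. For $D=12$ the left side of \eqref{eq:key} is $115090$ and the right side is $466480$. So this algebra does not exist either.
\end{Remark}

\section{Reduction to Theorems \ref{thm:degreewise} and \ref{thm:tate}}\label{sec:reduction}

Here we take Theorems \ref{thm:degreewise} and \ref{thm:tate} for granted and derive the four theorems of the introduction. The graded Betti numbers of a Cohen--Macaulay module do not change when we extend the field and factor out a maximal regular sequence of linear forms. So in Theorems \ref{thm:two} and \ref{thm:reg} we may assume that $M$ has finite length and that $c=n$.

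\subsection{Proofs of Theorems \ref{thm:two} and \ref{thm:bundle}}

Fix $0\leq j<n$ and $r\geq0$. The degree sequence of Theorem \ref{thm:two} has gaps $\Gamma=\{j+1,\ldots,j+r\}$, and \eqref{eq:pi} gives $\pi_\Gamma(d_i)=B_i$. Define
\[
h_e=\binom{r-e+j}{j}\binom{e+n-j-1}{e}\qquad\text{for }0\leq e\leq r,
\]
and $h_e=0$ for all other $e$. We first check that this is the corresponding Hilbert function.

\begin{Lemma}\label{lem:h}
We have $\sum_i(-1)^iB_i\,q^{d_i}=(1-q)^n\sum_eh_eq^e$.
\end{Lemma}

\begin{proof}
The polynomial
\[
\frac{1}{j!\,(n-j-1)!}\prod_{s=1}^{j}(r+s-e)\prod_{s=1}^{n-j-1}(e+s)
\]
has degree $n-1$ in $e$, and it equals $h_e$ for all integers $e$ with $j+1-n\leq e\leq j+r$. For $d\in\Gamma$, the coefficient of $q^d$ on the right side of the lemma is $\sum_{s=0}^n(-1)^s\binom nsh_{d-s}$. This is an $n$th difference of the polynomial, so it is zero. By Theorem \ref{thm:BS}(1) the two sides of the lemma are proportional, and their constant terms agree because $h_0=B_0$.
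\end{proof}

The next identity says that this table gives equality in \eqref{eq:key} when $D=j+r$.

\begin{Lemma}\label{lem:identity}
We have $\sum_eh_e\binom n{j+r-2e}=B_jh_r$.
\end{Lemma}

\begin{proof}
Keep $n$ and $j$ fixed, and call the left side $X_r$. It is the coefficient of $q^{j+r}y^r$ in
\[
(1+q)^n(1-y)^{-(j+1)}(1-q^2y)^{-(n-j)} .
\]
Setting $y=u/q$ with $0<u<1$, we get
\[
\sum_{r\geq0}X_ru^r=\frac1{2\pi\sqrt{-1}}\oint_{|q|=1}\frac{(1+q)^n\,dq}{(q-u)^{j+1}(1-uq)^{n-j}} .
\]
The substitution $q=(w+u)/(1+uw)$ preserves the unit circle and its orientation, and
\[
1+q=\frac{(1+u)(1+w)}{1+uw},\quad q-u=\frac{(1-u^2)w}{1+uw},\quad 1-uq=\frac{1-u^2}{1+uw},\quad dq=\frac{(1-u^2)\,dw}{(1+uw)^2}.
\]
Therefore
\[
\sum_{r\geq0}X_ru^r=\frac{(1-u)^{-n}}{2\pi\sqrt{-1}}\oint_{|w|=1}\frac{(1+w)^n\,dw}{w^{j+1}(1+uw)}=(1-u)^{-n}\sum_{s=0}^j\binom n{j-s}(-u)^s,
\]
and so
\begin{equation}\label{eq:X}
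X_r=\sum_{s=0}^{\min(j,r)}(-1)^s\binom n{j-s}\binom{n-1+r-s}{r-s}.
\end{equation}
Put $Y(j,r)=\binom{n+r}{j}\binom{n-j-1+r}{r}=B_jh_r$, and put $Y(j,r)=0$ if $j$ or $r$ is negative. Then
\[
Y(j,r)+Y(j-1,r-1)=\binom nj\binom{n-1+r}{r}.
\]
This is clear if $j=0$ or $r=0$, and otherwise it reduces to $(n-j)(n+r)+jr=n(n-j+r)$. Hence the sum \eqref{eq:X} telescopes to $Y(j,r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By \eqref{eq:hilb}, Theorem \ref{thm:BS}(1) and Lemma \ref{lem:h}, there is a number $\lambda>0$ with $\beta_i(M)=\lambda B_i$ and $H_M(e)=\lambda h_e$ for all $i$ and $e$. Apply \eqref{eq:key} with $D=j+r$. For $0\leq e<r$ the degree $D-e$ is a gap, so only $e=r$ contributes to the left side. By Lemma \ref{lem:identity},
\[
\lambda^2B_jh_r\ \geq\ \lambda\sum_eh_e\binom n{j+r-2e}\ =\ \lambda B_jh_r .
\]
Thus $\lambda\geq1$, which is the main assertion.

For the remaining assertions we use the Eagon--Northcott family \cite[Theorem A2.10]{Eis}. Let $\varphi\colon P\to P'$ be a map of free modules of ranks $n+r$ and $r+1$, and let $I$ be its ideal of maximal minors. There is a complex $\mathcal C^j(\varphi)$ of length $n$ whose $i$th term is
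\[
\textstyle\bigwedge^iP\otimes\Sym^{j-i}P'\ \text{ for }i\leq j,\qquad \bigwedge^{i+r}P\otimes(\Sym^{i-j-1}P')^*\ \text{ for }i>j .
\]
This term has rank $B_i$. The $(j+1)$st map is given by maximal minors, and the others are linear in the entries of $\varphi$. If $I$ has grade $n$, the complex resolves $\Sym^j(\coker\varphi)$ when $j>0$, and the quotient ring by $I$ when $j=0$.

Take for $\varphi$ the band matrix whose rows are the $r+1$ shifts of $(x_1,\ldots,x_n)$. Its maximal minors vanish simultaneously only at the origin, so we obtain a module that attains the bounds.

Next take $\varphi$ generic and localize at the prime $I$. There $\varphi$ is equivalent to the direct sum of an identity matrix and a row whose entries are a regular system of parameters. So $\mathcal C^j(\varphi)$ becomes a resolution of the residue field of a regular local ring of dimension $n$, and it has the Koszul complex as a direct summand. Its $i$th map therefore has rank at least $\binom{n-1}{i-1}$. The ranks of the maps in a resolution are alternating sums of the ranks of its terms, so $\rank\phi_i\geq\lambda\binom{n-1}{i-1}$. This proves \eqref{eq:strong}.

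Finally, each $B_i$ is a nondecreasing function of $r$, so it is enough to bound $\sum B_i$ when $r=1$. In that case $\sum B_i\geq\sigma_{n+1}$, where $\sigma_N=\min_{\gamma\in\mathbb Z}\sum_d\binom Nd|d-\gamma|$. Pascal's rule gives $\sigma_{N+1}\geq2\sigma_N$, and $\sigma_3=6$. Hence $\sigma_{n+1}\geq2^n+2^{n-1}$ for $n\geq2$.
\end{proof}

\begin{Definition}[\cite{ES}]\label{def:super}
A vector bundle $\cE$ on $\PP^m$ is \textbf{supernatural}, with \textbf{root sequence} the integers $f_1>\cdots>f_m$, if $H^i(\cE(e))\neq0$ exactly when $f_{i+1}<e<f_i$. Here $f_0=\infty$ and $f_{m+1}=-\infty$. The $f_i$ are then the roots of the Hilbert polynomial, so that
\[
\chi(\cE(e))=\frac{\rank\cE}{m!}\prod_{i=1}^m(e-f_i).
\]
\end{Definition}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
Let $n=m+1$ and $V=S_1$, and let $M=H^j_*(\cE)$. The hypothesis says that $f_i-f_{i+1}=1$ for all $0<i<m$ other than $j$. After a twist, the root sequence is
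\[
(r+j,\ \ldots,\ r+1,\ \ -1,\ \ldots,\ j-m)
\]
for some $r\geq0$, and $M$ is concentrated in degrees $0,\ldots,r$.

Tensor the exact Koszul complex on $\PP^m$ with $\cE(d)$. This gives a spectral sequence
\[
E_1^{-p,i}={\textstyle\bigwedge^p}V\otimes H^i(\cE(d-p))\ \Longrightarrow\ 0
\]
with nonzero rows only for $i=0,j,m$, and with $E_2^{-p,j}=\Tor_p^S(M,k)_d$. If this group is nonzero, then $0\leq d-p\leq r$, and a later differential must leave it or enter it. So one of the spaces
\[
{\textstyle\bigwedge^{p-j-1}}V\otimes H^0(\cE(d-p+j+1)),\qquad{\textstyle\bigwedge^{p+n-j}}V\otimes H^m(\cE(d-p-n+j))
\]
is nonzero. In the first case $p>j$ and $d-p\geq r$. In the second case $p\leq j$ and $d-p\leq0$. Thus $M$ has a pure resolution with the degree sequence of Theorem \ref{thm:two}, and that theorem gives
\[
\binom{r+j}{j}=B_0\leq\beta_0(M)=|\chi(\cE)|=\rank\cE\cdot\binom{r+j}{j}\Big/\binom mj.\qedhere
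\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:reg} and \ref{thm:loewy}}

To isolate one Betti number in \eqref{eq:key}, we need to know that the nearby entries of a pure diagram are not much larger than it.

\begin{Lemma}\label{lem:Q}
Let $\Gamma$ be a set of $r$ gaps and let $d_i=d_i(\Gamma)$. Then $Q_\Gamma(d)\leq3^rQ_\Gamma(d_i)$ for all integers $d$ with $i\leq d\leq i+r$.
\end{Lemma}

\begin{proof}
Reflecting $\{0,\ldots,n+r\}$ if necessary, we may assume $x=d-d_i\geq0$. There are $\rho=d_i-i$ gaps below $d_i$, and $x+\rho\leq r$. A gap at distance $y$ below $d_i$ contributes the factor $(x+y)/y$ to $Q_\Gamma(d)/Q_\Gamma(d_i)$. These distances are distinct positive integers, so the product of these factors is at most $\binom{x+\rho}{x}$. A gap at distance $y$ above $d_i$ contributes $|x-y|/y$, which is at most $1$ when $y\geq x/2$. The product of these factors is therefore at most $\prod_{1\leq y<x/2}(x-y)/y\leq2^x$. Finally $2^x\binom{x+\rho}{x}\leq3^{x+\rho}\leq3^r$.
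\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The module $M$ is concentrated in degrees $0,\ldots,r$.

(1) Add the inequalities \eqref{eq:key} for $s\leq D\leq t+2r$. For each $e$ with $0\leq e\leq r$, the integers $D-2e$ cover $[s,t]$. So the right side is at least $\ell(M)\sum_{i=s}^t\binom ni$. The integers $D-e$ lie in $[s-r,t+2r]$, and if $\beta_{i,d}(M)\neq0$ for $d$ in this interval then $s-2r\leq i\leq t+2r$. So the left side is at most $\ell(M)\sum_{i=s-2r}^{t+2r}\beta_i(M)$.

(2) Consider the two lists $\binom nu$ for $i-r\leq u\leq i+r$, and $\binom{n+r}d$ for $i\leq d\leq i+r$. The ratio of two consecutive terms is $(n-u)/(u+1)$ or $(n+r-d)/(d+1)$. By the hypothesis on $i$, all of these numerators and denominators lie between $\alpha n$ and $n$. So each ratio lies between $\alpha$ and $1/\alpha$. Together with Lemma \ref{lem:Q}, this gives $\pi_\Gamma(d)\leq(3/\alpha)^r\pi_\Gamma(d_i(\Gamma))$ for all $\Gamma$ and all $i\leq d\leq i+r$. By Theorem \ref{thm:BS}(2), it follows that $\beta^{(d)}(M)\leq(3/\alpha)^r\beta_i(M)$ for these $d$. Now \eqref{eq:key} with $D=i+r$ yields
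\[
\ell(M)\,(3/\alpha)^r\beta_i(M)\ \geq\ \sum_eH_M(e)\binom n{i+r-2e}\ \geq\ \ell(M)\,\alpha^r\binom ni.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loewy}]
Completing $R$ does not change the Betti numbers, so by Cohen's theorem we may assume $R=k[[x_1,\ldots,x_n]]$. Then $M$ is an $S$-module of finite length with $R\otimes_SM=M$. Since $R$ is flat over $S$, we have $\Tor_i^S(M,M)=\Tor^R_i(M,M)$. This is a subquotient of $M^{\beta_i(M)}$, so its length is at most $\beta_i(M)\ell(M)$. Apply Theorem \ref{thm:tate}.
\end{proof}

\section{Proofs of Theorems \ref{thm:degreewise} and \ref{thm:tate}}\label{sec:proofs}

Both theorems are proved on a finite-dimensional complex that computes $\Tor(M,M)$.

\medskip
\noindent{\bf Notation:} Let $M$ be an $S$-module of finite length. Let $\Lambda=\bigoplus_u\Lambda^u$ be the exterior algebra on $\xi_1,\ldots,\xi_n$, with its basis $\xi_I$ indexed by the subsets $I$ of $\{1,\ldots,n\}$. Let $\iota_i\colon\Lambda^u\to\Lambda^{u-1}$ be contraction with the functional dual to $\xi_i$. Put
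\[
C_u=M\otimes_kM\otimes_k\Lambda^u,\qquad C=\bigoplus_uC_u,\qquad\partial=\sum_i(x_i\otimes1-1\otimes x_i)\otimes\iota_i .
\]
The Koszul complex on the elements $x_i\otimes1-1\otimes x_i$ resolves $S$ over $S\otimes_kS$. Hence
\[
H_p(C,\partial)=\Tor_p^{S\otimes_kS}(M\otimes_kM,S)=\Tor_p^S(M,M).
\]
The involution
\[
\tau(a\otimes b\otimes\xi_I)=(-1)^{|I|}\,b\otimes a\otimes\xi_I
\]
commutes with $\partial$. If $M$ is graded we give each $\xi_i$ internal degree $1$, and then $\partial$ and $\tau$ preserve the internal degree.

Fix a basis $\{a_s\}$ of $M$, homogeneous in the graded case. Up to sign, $\tau$ exchanges the vectors $a_s\otimes a_t\otimes\xi_I$ with $s\neq t$ in pairs. We call the remaining vectors $a_s\otimes a_s\otimes\xi_I$ \textbf{diagonal}. The right side of Theorem \ref{thm:degreewise} is the number of diagonal vectors of internal degree $D$.

\medskip
When $2$ is invertible, the following proof is Walker's argument \cite{W}, carried out in one degree.

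\begin{proof}[Proof of Theorem \ref{thm:degreewise} when $\operatorname{char}k\neq2$]
Split the part of $C$ of internal degree $D$ into the subcomplexes $C^+$ and $C^-$ on which $\tau$ acts by $1$ and by $-1$. A pair of exchanged vectors contributes $0$ to the difference of Euler characteristics $\chi(C^+)-\chi(C^-)$. A diagonal vector in $C_u$ has eigenvalue $(-1)^u$, so it contributes $1$. Thus the number of diagonal vectors of degree $D$ is
\[
\chi(C^+)-\chi(C^-)\leq\dim H(C^+)+\dim H(C^-)=\sum_i\dim\Tor^S_i(M,M)_D.\qedhere
\]
\end{proof}

From now on $k$ has characteristic $2$. Then the $\iota_i$ commute with one another and with $\partial$ and $\tau$. The operators
\[
\delta=1+\tau\qquad\text{and}\qquad\Delta=\partial+\delta
\]
have square zero. The pair $(C,\Delta)$ is a Koszul version of the Tate construction in \cite{V}. It has no homological grading, but it has homology $\ker\Delta/\im\Delta$, and a short exact sequence of such pairs gives an exact triangle in homology. The homology of $\delta$,
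\[
T=H(C,\delta)=\bigoplus_uT_u,
\]
has the diagonal vectors as a basis. So $T_u=W\otimes\Lambda^u$, where $\dim W=\dim_k M$, and the $\iota_i$ act through the second factor.

We first identify $H(C,\Delta)$ with $T$. Consider the graded algebra
\[
A=k[y_1,\ldots,y_n,z_1,\ldots,z_n]/(y_i^2,\ y_iz_i,\ z_i^2: 1\leq i\leq n),
\]
with the involution $g\mapsto\bar g$ that exchanges $y_i$ and $z_i$. It acts on $C$ by $y_i=x_i\otimes1\otimes\iota_i$ and $z_i=1\otimes x_i\otimes\iota_i$. This action commutes with the $\iota_i$, and it preserves the internal degree when $M$ is graded. Moreover $\tau g=\bar g\tau$ for all $g\in A$.

\begin{Lemma}\label{lem:g}
There is a unit $g\in A$ with $\ker\Delta=g(\ker\delta)$ and $\im\Delta=g(\im\delta)$. In particular, $g$ induces an isomorphism $T\to H(C,\Delta)$.
\end{Lemma}

\begin{proof}
Put $\varepsilon=1+\sum_i(y_i+z_i)$. Then $\varepsilon^2=1$, $\bar\varepsilon=\varepsilon$ and $\Delta=\varepsilon+\tau$. We construct $g$ with constant term $1$ and $\bar g=\varepsilon g$ by successive approximation, starting from $g=1$.

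Suppose that $\eta=\bar g+\varepsilon g$ lies in $A_{\geq s}$, where $s\geq1$. We have $\bar\eta=g+\varepsilon\bar g=\varepsilon\eta$, so the component $\eta_s$ of degree $s$ is fixed by the involution. The space $A_s$ has a basis of monomials $y_Iz_J$ with $I\cap J=\emptyset$, and the involution permutes these monomials without fixed points. Hence $\eta_s=\theta+\bar\theta$ for some $\theta\in A_s$. Replacing $g$ by $g+\theta$ moves $\eta$ into $A_{\geq s+1}$. The process ends because $A_{n+1}=0$.

For the resulting $g$ we have
\[
\Delta g=\varepsilon g+\bar g\tau=\bar g\delta\qquad\text{and}\qquad\Delta\bar g=\varepsilon\bar g+g\tau=g\delta .
\]
Since $g$ and $\bar g$ are units, the first equation identifies the kernels and the second identifies the images.
\end{proof}

\begin{Definition}
Let $Z_p\subseteq C_p$ be the kernel of $\partial$, and put
\[
K^p=Z_p\oplus C_{p+1}\oplus\cdots\oplus C_n\quad(0\leq p\leq n),\qquad K^{n+1}=0 .
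\]
Each $K^p$ is stable under $\Delta$. Let $G^p\subseteq T$ be the subspace that corresponds under $g$ to the image of $H(K^p,\Delta)$ in $H(C,\Delta)$. Thus $T=G^0\supseteq G^1\supseteq\cdots\supseteq G^{n+1}=0$.
\end{Definition}

\begin{Lemma}\label{lem:G}
For $0\leq p\leq n$ the following hold.
\begin{enumerate}
\item $G^p/G^{p+1}$ is a subquotient of $\Tor^S_p(M,M)$, compatibly with the internal degree if $M$ is graded.
\item $\iota_i(G^{p+1})\subseteq G^p$ for all $i$.
\item If $(x_1,\ldots,x_n)^{r+1}M=0$, then $T_{\geq p+2r}\subseteq G^p$ and $G^{p+1}\subseteq T_{\geq p+1-2r}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The space $G^p/G^{p+1}$ is a quotient of the cokernel of $H(K^{p+1},\Delta)\to H(K^p,\Delta)$, and this cokernel embeds in $H(K^p/K^{p+1},\Delta)$. Now $K^p/K^{p+1}=Z_p\oplus C_{p+1}/Z_{p+1}$ contains the $\Delta$-stable subspace $\partial C_{p+1}\oplus C_{p+1}/Z_{p+1}$. This subspace has no homology, since it is the mapping cone of the isomorphism $\partial\colon C_{p+1}/Z_{p+1}\to\partial C_{p+1}$, which commutes with $\delta$. The quotient by it is $H_p(C,\partial)$ with the differential $\delta$. So $H(K^p/K^{p+1},\Delta)$ is a subquotient of $H_p(C,\partial)$.

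(2) The operator $\iota_i$ commutes with $\partial$, $\Delta$ and $g$, and it maps $K^{p+1}$ into $K^p$.

(3) A monomial $y_Iz_J$ acts as zero if $|I|>r$ or $|J|>r$. So $g$ and $g^{-1}$ map $C_u$ into $C_{\geq u-2r}$. This gives the second inclusion at once. For the first, let $v\in C_{\geq p+2r}$ satisfy $\delta v=0$. Then $gv$ is a $\Delta$-cycle in $C_{\geq p}$. The component of $\Delta gv=0$ in $C_{p-1}$ shows that the component of $gv$ in $C_p$ lies in $Z_p$. Hence $gv\in K^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degreewise} when $\operatorname{char}k=2$]
The part of $T$ of internal degree $D$ has the diagonal vectors of degree $D$ as a basis. By Lemma \ref{lem:G}(1), its dimension is at most $\sum_p\dim\Tor_p^S(M,M)_D$.
\end{proof}

It remains to bound a single quotient $G^p/G^{p+1}$ from below. By Lemma \ref{lem:G}(3), $G^{p+1}$ is cut off within $2r$ steps of level $p+1$ of the exterior algebra. By Lemma \ref{lem:G}(2), $G^p$ contains all contractions of $G^{p+1}$. We will see that this forces $G^p$ to be larger than $G^{p+1}$ by at least one full level. The tool is the local LYM inequality for shadows of set systems, which goes back to Sperner \cite{Sp}, in a version for subspaces.

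\begin{Lemma}\label{lem:LYM}
Let $0\leq u<n$, and let $U\subseteq W\otimes\Lambda^{u+1}$ and $U'\subseteq W\otimes\Lambda^u$ be subspaces with $\iota_i(U)\subseteq U'$ for all $i$. Then
\[
\dim U'\Big/\binom nu\ \geq\ \dim U\Big/\binom n{u+1}.
\]
\end{Lemma}

\begin{proof}
Choose a basis $w_1,w_2,\ldots$ of $W$, and order the vectors $w_s\otimes\xi_I$ first by $s$ and then by $\sum_{i\in I}2^i$. The dimension of a subspace equals the number of basis vectors that occur as leading terms of its elements. If $v\in U$ has leading term $w_s\otimes\xi_I$ and $i\in I$, then $\iota_iv\in U'$ has leading term $w_s\otimes\xi_{I\setminus\{i\}}$. So each leading term of $U$ produces $u+1$ leading terms of $U'$, and each leading term of $U'$ is produced at most $n-u$ times. Thus $(u+1)\dim U\leq(n-u)\dim U'$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tate}]
Let $\mu=\min\{\binom n{p-2r},\binom n{p+2r}\}$. We may assume that $2r\leq p\leq n-2r$, since otherwise $\mu=0$. The binomial coefficients are unimodal, so $\binom nu\geq\mu$ whenever $|u-p|\leq2r$.

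For $0\leq u\leq n$, let $G^p_u\subseteq T_u$ be the image of $G^p\cap T_{\geq u}$ under the projection to $T_u$, and put $\nu_p(u)=\dim G^p_u/\binom nu$. Define $G^{p+1}_u$ and $\nu_{p+1}(u)$ in the same way. Then $\dim G^p=\sum_u\binom nu\nu_p(u)$, and likewise for $p+1$. Since $G^{p+1}\subseteq G^p$, we have $\nu_p(u)\geq\nu_{p+1}(u)$ for every $u$. So Lemma \ref{lem:G}(1) gives
\begin{equation}\label{eq:last}
\dim\Tor^S_p(M,M)\ \geq\ \sum_{u=0}^n\binom nu\bigl(\nu_p(u)-\nu_{p+1}(u)\bigr)\ \geq\ \mu\sum_{u=p-2r}^{p+2r}\bigl(\nu_p(u)-\nu_{p+1}(u)\bigr).
\end{equation}
Regroup the last sum as
\[
\nu_p(p+2r)-\nu_{p+1}(p-2r)+\sum_{u=p-2r}^{p+2r-1}\bigl(\nu_p(u)-\nu_{p+1}(u+1)\bigr).
\]
By Lemma \ref{lem:G}(3), we have $\nu_p(p+2r)=\ell(M)$ and $\nu_{p+1}(p-2r)=0$. By Lemma \ref{lem:G}(2), each $\iota_i$ maps $G^{p+1}_{u+1}$ into $G^p_u$, so Lemma \ref{lem:LYM} gives $\nu_p(u)\geq\nu_{p+1}(u+1)$. Hence the right side of \eqref{eq:last} is at least $\mu\,\ell(M)$.
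\end{proof}

\end{document}
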